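\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Al}{A_p^{\mathrm{loc}}}
\newcommand{\cA}{\mathcal{A}_p}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sn}{\mathsf{n}}

\begin{document}
\title{On the Hunt--Muckenhoupt--Wheeden theorem in hyperbolic and symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction and history of the problem}

Our subject is the description of all weights $w$ for which the Riesz transform $\nabla\Delta^{-1/2}$ of a negatively curved manifold is bounded in $L^p(w)$. On the line this transform is the Hilbert transform, and the answer is classical. Helson and Szeg\H{o} \cite{HS} found it for $p=2$. In the 70's Hunt, Muckenhoupt and Wheeden \cite{HMW} showed that for every $p$ the right class is $A_p$, which Muckenhoupt \cite{Mu} had just introduced for the maximal operator. Coifman and Fefferman \cite{CF} treated $\mathbb R^n$, and Jones \cite{J} described the same weights by a factorization.

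In the 80's both operators were studied in negative curvature, but without weights. Str\"omberg \cite{Str} proved the weak type $(1,1)$ of the maximal operator on noncompact symmetric spaces. Strichartz \cite{Stri}, Lohou\'e \cite{Lo}, Bakry \cite{Ba} and later Anker \cite{Ank} obtained estimates for the Riesz transform.

Weights came much later. Volume grows exponentially here, the usual covering lemmas fail, and the $A_p$ condition over large balls is not even necessary. Starting from the work of Naor and Tao \cite{NT}, sufficient conditions for the maximal operator were found on trees by Ombrosi, Rivera-R\'{\i}os and Safe \cite{ORS}, \cite{OR}, and on hyperbolic spaces by Antezana and Ombrosi \cite{AO}. The last paper also covers operators dominated by sums of ball averages. Very recently Yang, Yuan and Zhang \cite{YYZ} introduced two-layer Muckenhoupt classes to characterize the weights for the maximal operator on rooted trees, and Rana \cite{Ra} studied Muckenhoupt weights for that operator on hyperbolic spaces.

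These are results about positive operators. For the Riesz transform we know of no necessary and sufficient condition, even in the hyperbolic plane. Necessity is the difficult direction. At a large distance $r$ the Riesz kernel is smaller than the kernel of the ball average by a factor $r^{-1/2}$, and it also has cancellation. So the Riesz transform might well admit more weights than the maximal operator.

We show that it does not. We then find the weights in variable negative curvature and in symmetric spaces of every rank.

\section{Main results}

Throughout, $X$ is a complete connected Riemannian manifold of dimension $n\ge2$ with \textbf{bounded geometry}: its injectivity radius is positive, and the curvature tensor is bounded together with all covariant derivatives. We put $\Delta=-\dv\nabla$ and always assume a \textbf{spectral gap}:
\[
\lambda:=\inf\operatorname{spec}\Delta>0 .
\]
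The Riesz transform $R=\nabla\Delta^{-1/2}$ maps $L^2$ isometrically into square integrable vector fields. Its adjoint is $R^*$. By $M$ we denote the centered Hardy--Littlewood maximal operator.

Let $1<p<\infty$. A weight $w$ is locally integrable and positive a.e., and $\sigma:=w^{1-p'}$. We write $w\in\Al$ (see \cite{Ry}) if
\begin{equation}\label{loc}
w(B)^{1/p}\sigma(B)^{1/p'}\le C|B|\quad\text{for all balls $B$ of radius at most }1 .
\end{equation}
Let $h_t(x,y)$ be the heat kernel, and let
\[
g(x,y):=\int_1^\infty h_t(x,y)\,dt .
\]
This is comparable to $\min(1,G)$, where $G$ is the Green function. On $\mathbb H^n$ it is comparable to $e^{-(n-1)d(x,y)}$. Constants $C,c$ may depend on $X$, $p$ and $w$.

\begin{thm}\label{hyp}
Let $X$ be Gromov hyperbolic. Then $R$ is bounded in $L^p(w)$ if and only if $w\in\Al$ and, for all $x\in X$,
\begin{equation}\label{tail}
\int_X g(x,y)^p w(y)\,dy\le C\,w(B(x,1)),\quad
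\int_X g(x,y)^{p'}\sigma(y)\,dy\le C\,\sigma(B(x,1)).
\end{equation}
\end{thm}

In rank one this takes the classical form.

\begin{thm}\label{max}
Let $X$ be $\mathbb H^n$ or another noncompact symmetric space of rank one. Then $R$ is bounded in $L^p(w)$ if and only if $M$ is.
\end{thm}

Without hyperbolicity we test the heat semigroup on characteristic functions. Let $\cA$ be the class of $w\in\Al$ for which there are $C,\e>0$ such that
\begin{equation}\label{test}
\int_F (e^{-t\Delta}\chi_E)\,w\,dx\le Ce^{-\e t}\,w(E)^{1/p}w(F)^{1/p'}
\end{equation}
for all $t\ge1$ and all measurable sets $E,F$.

\begin{thm}\label{sym}
Let $X$ be a symmetric space of noncompact type, of any rank. Then $R$ is bounded in $L^p(w)$ if and only if $w\in\cA$.
\end{thm}

These results rest on one more theorem, which uses only our standing assumptions.

\begin{thm}\label{gen}
For every $X$ as above, the following are equivalent.
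\begin{itemize}
\item[(a)] Both $R$ and $R^*$ are bounded in $L^p(w)$.
\item[(b)] $w\in\Al$, and $\Delta^{-1}$ is bounded in $L^p(w)$.
\item[(c)] $w\in\Al$, and $w(B(x,1))\approx v(x)u(x)^{1-p}$, where $u,v$ are smooth and positive, and $\Delta u\ge\e u$, $\Delta v\ge\e v$ for some $\e>0$.
\item[(d)] $w\in\cA$.
\end{itemize}
\end{thm}

\noindent\textbf{Remarks.} 1. Theorem \ref{hyp} applies to the universal cover of any closed manifold of negative curvature. Nothing about volume growth has to be checked.

\noindent 2. Condition (c) is the Jones factorization for this setting.

\noindent 3. What is new in Theorem \ref{max} is the Riesz transform. We claim no priority for describing the weights of $M$; see \cite{YYZ}, \cite{Ra}. The facts about $M$ that we need are proved below.

\medskip

Section \ref{start} collects kernel estimates and settles the local part of the problem. Then we prove Theorem \ref{gen}, and after it Theorems \ref{hyp}, \ref{max} and \ref{sym}, in this order.

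\section{The beginning of the proofs. Kernels and local weights}\label{start}

We use the following standard facts; see \cite{CLY}, \cite{LY}, \cite{Ch}, \cite{Bu}. One has $|B(x,r)|\approx r^n$ for $r\le1$, and $|B(x,r)|\le Ce^{Cr}$ for all $r$. The $L^1$ Poincar\'e inequality holds uniformly on balls of any fixed radius. Writing $d=d(x,y)$, we have
\begin{align}
|\nabla_x^i\nabla_y^jh_t|&\le Ct^{-(n+i+j)/2}e^{-cd^2/t}, && t\le2,\ i+j\le2,\label{h1}\\
h_t&\ge ct^{-n/2}, && d^2\le t\le2,\label{h2}\\
h_t&\le Ce^{-ct-cd^2/t}, && t\ge1 .\label{h3}
\end{align}
The last bound uses the spectral gap. The parabolic Harnack inequality and the interior gradient estimate give
\begin{equation}\label{h4}
h_t(x',y')+|\nabla_xh_t(x',y')|\le Ch_{t+1}(x,y)
\end{equation}
when $t\ge1$ and $d(x,x'),d(y,y')\le1$. Finally, for small $d$ and $t\le1$, the parametrix expansion gives
\begin{equation}\label{h5}
\big|\nabla_x\big(h_t-(4\pi t)^{-n/2}e^{-d^2/4t}\big)\big|\le Ct^{-n/2}e^{-cd^2/t}+C .
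\end{equation}

Split $R=R_0+R_\infty$, where $R_0=\pi^{-1/2}\int_0^1\nabla e^{-t\Delta}t^{-1/2}dt$. The kernel of $R_\infty$ is $\nabla_xk$, with
\[
k(x,y):=\pi^{-1/2}\int_1^\infty h_t(x,y)\,t^{-1/2}dt .
\]

\begin{lm}\label{ker}
The function $g$ changes by at most a constant factor when its arguments move by distance at most $1$. Moreover,
\[
ce^{-Cd}\le g\le Ce^{-cd},\qquad |\nabla_xk|\le Cg,\qquad k\approx(1+d)^{-1/2}g .
\]
\end{lm}

\begin{proof}
The first assertion and the gradient bound follow from \eqref{h4}. The first assertion and \eqref{h2} give the lower bound for $g$, and \eqref{h3} gives the upper bound. By \eqref{h3}, the integral of $h_t$ over $t\ge1$, $t\notin[d/A,Ad]$, is at most $Ce^{-cAd/2}$. Fix $A$ large. For large $d$ this is less than $\frac12(1+d)^{-1/2}g$, and the estimate of $k$ follows. For bounded $d$ both $k$ and $g$ are comparable to $1$.
\end{proof}

Since $\int_0^1h_t\,dt\le Ce^{-cd^2}$ for $d\ge1$, the lemma also confirms that $g\approx\min(1,G)$.

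\medskip
\noindent\textbf{Notations.} Fix a maximal $1$-separated set $Z\subset X$ and a partition of $X$ into sets $Q_z$, $z\in Z$, with $B(z,\frac12)\subset Q_z\subset B(z,1)$. Put $w_z=w(Q_z)$ and $\sigma_z=\sigma(Q_z)$. Let $\ell^p(w)$ be the sequence space with weights $w_z$, and let $\bg$ be the symmetric matrix $(g(x,y))_{x,y\in Z}$. Put
\[
W(x):=\sum_{z\in Z}w_z\,(2-d(x,z))_+ .
\]

If \eqref{loc} holds for radii up to some $r_0>0$, then $w$ and $\sigma$ are doubling on small balls. Chaining along geodesics extends \eqref{loc} to any bounded range of radii, and it gives
\begin{equation}\label{dbl}
w_z^{1/p}\sigma_z^{1/p'}\approx1,\qquad w_x\le Ce^{Cd(x,y)}w_y .
\end{equation}
So $W\approx w_z$ on $Q_z$, and $\log W$ is Lipschitz. By H\"older's inequality,
\begin{equation}\label{avg}
\sum_zw_z\Big(\int_{Q_z}|f|\Big)^p\le C\|f\|_{L^p(w)}^p .
\end{equation}
Hence an integral operator is bounded in $L^p(w)$ if its kernel is dominated on the sets $Q_x\times Q_y$ by a matrix which is bounded in $\ell^p(w)$.

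\begin{lm}\label{local}
Let $w\in\Al$.
\begin{itemize}
\item[(i)] The operators $R_0$, $R_0^*$, the maximal operator $M_0$ over radii at most $1$, and $e^{-t\Delta}$, $0<t\le2$, are uniformly bounded in $L^p(w)$.
\item[(ii)] For fixed $t\in(0,2]$, $e^{-t\Delta}$ maps $L^p(w)$ to $L^p(W)$ and $L^p(W)$ to $L^p(w)$.
\item[(iii)] $\Delta^{-1}$ is bounded in $L^p(w)$ if and only if $\bg$ is bounded in $\ell^p(w)$. In this case $R$ and $R^*$ are bounded in $L^p(w)$.
\end{itemize}
\end{lm}

\begin{proof}
By \eqref{dbl} and the volume bound, the matrix $e^{-cd^2}$ is bounded in $\ell^1(w)$ and in $\ell^\infty$, hence in $\ell^p(w)$. With \eqref{h1} this proves (ii). It also handles the kernels in (i) away from the diagonal.

Near the diagonal use a boundedly overlapping cover by small cubes in normal coordinates. On each cube $w$ is an $A_p$ weight, and it extends to $\mathbb R^n$ by reflections. The operator $R_0$ is bounded in $L^2$, because it is $R$ times a bounded function of $\Delta$. By \eqref{h1} its smoothly localized kernel is a Calder\'on--Zygmund kernel, and the localized heat operators are dominated by the maximal operator. So \cite{Mu} and \cite{CF} give (i).

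Now (iii) follows from (i), from \eqref{avg} and from Lemma \ref{ker}. For the ``only if'' part, apply $\Delta^{-1}$ to nonnegative functions which are constant on each $Q_z$.
\end{proof}

Interpolation between $L^2$ and $L^1$ or $L^\infty$ shows that $e^{-t\Delta}$ decays exponentially in unweighted $L^p$. So $\Delta^{-1}$, $R$ and $R^*$ are bounded there.

\begin{lm}\label{nec}
If $R$ is bounded in $L^p(w)$, then $w\in\Al$.
\end{lm}

\begin{proof}
This is the classical argument. By \eqref{h5}, the kernel of $R$ near the diagonal is $-c_nd^{-n}\nabla_xd+O(d^{1-n})$. Let $B,B'$ be balls of small radius $r$ whose centers are $10r$ apart. If $f\ge0$ is supported in $B$, then $|Rf|\ge c|B|^{-1}\int_Bf$ on $B'$. Thus
\[
w(B')\Big(\frac1{|B|}\int_Bf\Big)^p\le C\int_Bf^pw .
\]
Exchanging the balls and taking $f=\chi_{B'}$, we get $w(B)\le Cw(B')$. Now take $f=(w+\eta)^{1-p'}\chi_B$ and let $\eta\to0$.
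\end{proof}

\section{The proof of Theorem \ref{gen}. A commutator identity}

Lemma \ref{local} gives (b)$\Rightarrow$(a).

\subsection{From $R$ and $R^*$ to the Green operator}

Assume (a). By Lemma \ref{nec}, $w\in\Al$. We first make the norm of $\Delta^{-1}$ finite, so that it can be absorbed later. This is a common device in weighted theory; see, for example, \cite{PTV}. Put
\[
w^L:=\min(L,w+1/L),\qquad Y:=L^p(w^L).
\]
Suppose an operator has norm at most $\Lambda$ in $L^p(w_0)$ and in $L^p(w_1)$. Then its norm is at most $\Lambda$ in $L^p(w_0+w_1)$. It is at most $2\Lambda$ in $L^p(\min(w_0,w_1))$, as one sees by splitting $f$ according to which weight is smaller. Therefore $R$, $R^*$ and $e^{-t\Delta}$, $t\le2$, are bounded in $Y$ uniformly in $L$. Also $\Gamma:=\|\Delta^{-1}\|_{Y\to Y}<\infty$, because $w^L$ is bounded above and below.

There is a positive solution of $\Delta\varphi=\lambda\varphi$ (see \cite{Su}). By the Cheng--Yau estimate \cite{CY}, the vector field $b:=-\nabla\log\varphi$ is bounded. Its divergence is
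\[
V:=\dv b=\lambda+|b|^2\ge\lambda .
\]
For $u\in W^{1,2}$ we have $Vu=\dv(ub)-b\cdot\nabla u$. Take $u=\Delta^{-1/2}f$ with $f\in L^2\cap L^p$, and apply $\Delta^{-1/2}$. Since $R^*=-\Delta^{-1/2}\dv$, we obtain
\begin{equation}\label{ident}
\Delta^{-1/2}V\Delta^{-1/2}f=-R^*\big(b\,\Delta^{-1/2}f\big)-\Delta^{-1/2}\big(b\cdot Rf\big).
\end{equation}
The kernel of $\Delta^{-1/2}$ is positive. So for $f\ge0$ the left side is at least $\lambda\Delta^{-1}f$, and hence
\[
\Gamma\le C_0\|\Delta^{-1/2}\|_{Y\to Y}
\]
with $C_0$ independent of $L$. On the other hand, for $f\ge0$ and any $T>0$,
\[
\Delta^{-1/2}f\le\int_0^Te^{-t\Delta}f\,\frac{dt}{\sqrt t}+T^{-1/2}\Delta^{-1}f .
\]
Thus $\Gamma\le C_0(C_T+T^{-1/2}\Gamma)$. The choice $T=4C_0^2$ bounds $\Gamma$ independently of $L$. Let $L\to\infty$. Fatou's lemma gives (b).

\subsection{Factorization and testing}

\textbf{(b)$\Rightarrow$(c).} We use the iteration of Coifman, Jones and Rubio de Francia \cite{CJR}. The matrix $\bg$ is bounded in $\ell^p(w)$, and by symmetry also in $\ell^{p'}(w^{1-p'})$. Let $p\ge2$. The operator
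\[
\mathcal S\alpha:=\bg|\alpha|+\big(w^{-1}\bg(w|\alpha|^{p-1})\big)^{1/(p-1)}
\]
on sequences is sublinear and bounded in $\ell^p(w)$. Fix $o\in Z$, and put
\[
\alpha:=\sum_{m\ge0}(2\|\mathcal S\|)^{-m}\mathcal S^m\delta_o,\qquad\beta_z:=w_z\alpha_z^{p-1}.
\]
These sequences are positive, $\bg\alpha\le C\alpha$, $\bg\beta\le C\beta$, and $w_z=\beta_z\alpha_z^{1-p}$. If $p<2$, apply this to $w^{1-p'}$ and $p'$, and exchange the two sequences.

Put $u(x)=\sum_zg(x,z)\alpha_z$. On $Q_z$ we have $u\approx\alpha_z$, and by \eqref{h2}
\[
\Delta u=\sum_yh_1(\cdot,y)\alpha_y\ge c\,\alpha_z .
\]
Define $v$ from $\beta$ in the same way.

\textbf{(c)$\Rightarrow$(d).} The minimality of the heat kernel gives $e^{-t\Delta}u\le e^{-\e t}u$, and likewise for $v$. By H\"older's inequality,
\[
|e^{-t\Delta}f|^p\le(e^{-\e t}u)^{p-1}e^{-t\Delta}(|f|^pu^{1-p}).
\]
Integrating against $vu^{1-p}\approx W$, we see that $e^{-t\Delta}$ has norm at most $Ce^{-\e t}$ in $L^p(W)$. By Lemma \ref{local}(ii) the same holds in $L^p(w)$ for $t\ge1$. This implies \eqref{test}.

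\textbf{(d)$\Rightarrow$(b).} Condition \eqref{test} says that $e^{-t\Delta}$ has restricted weak type $(p,p)$ with respect to $w\,dx$, with norm at most $Ce^{-\e t}$. The openness of the $A_p$ condition, applied in coordinate cubes, gives $w\in A_{p_0}^{\mathrm{loc}}$ for some $1<p_0<p$. So for $t\ge1$ the norm of $e^{-t\Delta}$ is at most $e^{Ct}$ in $L^{p_0}(w)$. It is at most $1$ in $L^\infty$. The Marcinkiewicz theorem now gives exponential decay in $L^q(w)$ for $q\ne p$ close to $p$, on both sides. The Riesz--Thorin theorem gives it for $q=p$. Integration in $t$ finishes the proof of Theorem \ref{gen}.

\section{The proof of Theorem \ref{hyp}. Iteration along geodesics}

All geodesics here are minimizing. We use Ancona's inequality \cite{Anc1}, \cite{Anc2}. It states that on a Gromov hyperbolic manifold with bounded geometry and $\lambda>0$ one has $G(x,y)\le CG(x,z)G(z,y)$ whenever $z$ lies on a geodesic $[x,y]$ at distance at least $1$ from both ends. By Lemma \ref{ker}, it follows that
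\begin{equation}\label{anc}
g(x,y)\le C_D\,g(x,z)g(z,y)\qquad\text{if }d(z,[x,y])\le D .
\end{equation}
For $w\in\Al$, condition \eqref{tail} is equivalent to
\begin{equation}\label{tail2}
\sum_{x\in Z}g(x,y)^pw_x\le Cw_y,\qquad\sum_{x\in Z}g(x,y)^{p'}\sigma_x\le C\sigma_y\qquad(y\in Z).
\end{equation}

\subsection{Self-improvement}

The next lemma turns a loss of $(1+d)^{-1}$ into an exponential gain. It works because the harmonic series diverges.

\begin{lm}\label{iter}
Let $a,q>0$, let $\omega$ be a positive sequence on $Z$, and let $K$ be the matrix $g^a/(1+d)$. Suppose that
\begin{equation}\label{Kb}
\sum_x\omega_x(K\beta)_x^q\le\Lambda\sum_y\omega_y\beta_y^q\qquad\text{for all }\beta\ge0 .
\end{equation}
Then there are $\e,C>0$ such that
\[
\sum_xe^{\e d(x,y)}g(x,y)^{aq}\omega_x\le C\omega_y\qquad(y\in Z).
\]
\end{lm}

\begin{proof}
Fix an integer $L\ge1$, and put $\mathcal H_L=1+\frac12+\dots+\frac1L$. Let $m\ge0$ and $d(x,y)\ge3mL$. Let $\gamma$ be a unit speed geodesic from $y$ to $x$. For $0\le j\le mL$ choose $z_j\in Z$ within distance $1$ of $\gamma(3j)$, with $z_0=y$. These points are distinct, and $1+d(z_i,z_j)\le6|i-j|$ for $i\ne j$.

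Consider all chains $0=j_0<j_1<\dots<j_m$ with steps at most $L$. For each of them, \eqref{anc} and Lemma \ref{ker} give
\[
g(x,y)\le C_1^{m+1}g(x,z_{j_m})\prod_{i=1}^mg(z_{j_i},z_{j_{i-1}}),
\]
where $C_1$ does not depend on $L$. Summing over the chains, we get a lower bound for a power of the matrix $K$:
\[
K^{m+1}(x,y)\ge C_1^{-a}\Big(\frac{\mathcal H_L}{6C_1^a}\Big)^m\frac{g(x,y)^a}{1+d(x,y)} .
\]
Choose $L$ with $(\mathcal H_L/(6C_1^a))^q\ge2\Lambda$. Apply \eqref{Kb} $m+1$ times, starting from $\delta_y$. We obtain
\[
\sum_{x:\ 3mL\le d(x,y)<3(m+1)L}g(x,y)^{aq}\omega_x\le C(m+1)^q2^{-m}\omega_y .
\]
Any $\e<(\log2)/(3L)$ will do.
\end{proof}

\subsection{Necessity}

Let $R$ be bounded in $L^p(w)$. By Lemmas \ref{nec} and \ref{local}, $w\in\Al$ and $R_\infty$ is bounded. For $x,y\in Z$ put
\[
\kappa(x,y):=\frac1{|Q_x|}\int_{Q_x}\int_{Q_y}k\ \approx\ (1+d(x,y))^{-1/2}g(x,y).
\]
Let $d(x,y)\ge s\ge 1$. Take the point of $[x,y]$ at distance $s$ from $x$, and let $z\in Z$ be within distance $1$ of it. Then $d(z,y)\le d(x,y)$. By \eqref{anc} and the decay of $g$ we have $\kappa(x,y)\le Ce^{-cs}\kappa(z,y)$. Fix $s$ so large that this yields
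\begin{equation}\label{low}
\kappa(z,y)-\kappa(x,y)\ge\kappa(x,y).
\end{equation}

There are finitely many maps $\tau_1,\dots,\tau_J:Z\to Z$ such that, for each $x$, the points $\tau_jx$ are exactly the points of $Z$ within distance $s+1$ of $x$. Repetitions are allowed. Define matrices
\[
T_j(x,y):=\kappa(\tau_jx,y)-\kappa(x,y).
\]
Let $\beta$ be finitely supported, and let $f=\sum\beta_y\chi_{Q_y}$. Then $(T_j\beta)_x$ is the difference of two averages of a function whose gradient is $R_\infty f$. By the Poincar\'e inequality,
\[
|(T_j\beta)_x|\le C\int_{B(x,s+3)}|R_\infty f| .
\]
By \eqref{dbl} and \eqref{avg}, $T_j$ is bounded in $\ell^p(w)$. Hence its transpose is bounded in $\ell^{p'}(\sigma)$.

Random signs now remove the cancellation, as in the Marcinkiewicz--Zygmund theorem. Apply $T_j$ to $(\pm\beta_y^{1/2})$ with $\beta\ge0$, and average. Khintchine's inequality gives
\[
\sum_xw_x\Big(\sum_yT_j(x,y)^2\beta_y\Big)^{p/2}\le C\sum_yw_y\beta_y^{p/2}.
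\]
By \eqref{low}, for $d(x,y)\ge s$ we have
\[
\sum_jT_j(x,y)^2\ge c\,\frac{g(x,y)^2}{1+d(x,y)} .
\]
The entries with $d(x,y)<s$ are controlled by \eqref{dbl}. So \eqref{Kb} holds with $a=2$, $q=p/2$ and $\omega=w$. The transposed matrices give it with $a=2$, $q=p'/2$ and $\omega=\sigma$. Lemma \ref{iter} yields both inequalities in \eqref{tail2}.

\subsection{Sufficiency}

Assume that $w\in\Al$ and that \eqref{tail2} holds. The first inequality there implies \eqref{Kb} with $a=p$, $q=1$, $\omega=w$. The second implies it with $a=p'$, $q=1$, $\omega=\sigma$. By Lemma \ref{iter}, we may insert a factor $e^{\e d(x,y)}$ in both sums of \eqref{tail2}.

Fix $o\in X$ and a geodesic $[o,y]$ for each $y\in Z$. Let $\Pi(y)$ be the set of $z\in Z$ within distance $D$ of $[o,y]$. By hyperbolicity, if $D$ is large, every geodesic triangle has a point of $Z$ within distance $D$ of all three sides. So \eqref{anc} gives
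\[
g(x,y)\le C\sum_{z\in\Pi(x)\cap\Pi(y)}g(x,z)g(z,y).
\]
Put $(\mathcal U\beta)_z:=\sum_{y:\,z\in\Pi(y)}g(z,y)\beta_y$. For $\alpha,\beta\ge0$ we then have
\begin{equation}\label{UU}
\sum_{x,y}\alpha_xg(x,y)\beta_y\le C\sum_z(\mathcal U\alpha)_z(\mathcal U\beta)_z .
\end{equation}
H\"older's inequality, the improved second inequality in \eqref{tail2}, and \eqref{dbl} give
\begin{align*}
w_z(\mathcal U\beta)_z^p
&\le w_z(C\sigma_z)^{p-1}\sum_{y:\,z\in\Pi(y)}e^{-\e(p-1)d(z,y)}\beta_y^p\sigma_y^{1-p}\\
&\le C\sum_{y:\,z\in\Pi(y)}e^{-\e(p-1)d(z,y)}\beta_y^pw_y .
\end{align*}
The set $\Pi(y)$ has at most $C(1+r)$ points within distance $r$ of $y$. Summing in $z$, we see that $\mathcal U$ is bounded in $\ell^p(w)$. In the same way it is bounded in $\ell^{p'}(\sigma)$. By \eqref{UU}, $\bg$ is bounded in $\ell^p(w)$. Lemma \ref{local}(iii) completes the proof of Theorem \ref{hyp}.

\section{The proof of Theorem \ref{max}. The maximal operator}

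A space of rank one is Gromov hyperbolic. There is $\theta>0$ such that the volume of a ball and the area of a sphere of radius $r\ge1$ are both comparable to $e^{\theta r}$. Since $G(x,y)=\int_d^\infty dr/|\partial B(x,r)|$, we have $g\approx e^{-\theta d}$.

If $R$ is bounded in $L^p(w)$, we have just seen that $\bg$ is bounded in $\ell^p(w)$. Then $M$ is bounded, because $Mf\le M_0f+C\int g(\cdot,y)|f(y)|\,dy$.

Conversely, let $M$ be bounded. The usual test functions give $w\in\Al$. The bound $M\chi_{Q_y}\ge cg(\cdot,y)$ gives the first inequality in \eqref{tail2}. For the second we use a summability argument of the kind introduced by Datko \cite{Da}.

Fix $o\in Z$ and an integer $m\ge1$. Put $Z_j=\{z\in Z:|d(o,z)-j|\le1\}$, and
\[
\Sigma=\sum_{y\in Z_m}\sigma_y,\qquad f=\sum_{y\in Z_m}\sigma_y\chi_{Q_y},\qquad F_z=\inf_{Q_z}Mf .
\]
Let $0\le j<m$. Each $y\in Z_m$ is within distance $m-j+2$ of some point of $Z_j$. Hence $\sum_{z\in Z_j}F_z\ge ce^{-\theta(m-j)}\Sigma$. It follows that $M(\sum_{z\in Z_j}F_z\chi_{Q_z})\ge ce^{-\theta m}\Sigma$ on $Q_o$, and so
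\[
w_o(e^{-\theta m}\Sigma)^p\le C\sum_{z\in Z_j}F_z^pw_z .
\]
Sum over $j$. The right sides add up to at most $C\|Mf\|_{L^p(w)}^p\le C\Sigma$. By \eqref{dbl} we conclude that
\begin{equation}\label{shell}
\sum_{y\in Z_m}g(o,y)^{p'}\sigma_y\le Cm^{-1/(p-1)}\sigma_o .
\end{equation}

Put $\Theta_r=\sup_o\sigma_o^{-1}\sum_{d(o,y)\le r}g(o,y)^{p'}\sigma_y$. It is finite by \eqref{dbl}. If $m+1<d(o,y)\le r$, then some $z\in Z_m$ lies within distance $1$ of $[o,y]$ and satisfies $d(z,y)\le r$. So \eqref{anc} and \eqref{shell} give
\[
\Theta_r\le C_m+Cm^{-1/(p-1)}\Theta_r .
\]
A large $m$ bounds $\Theta_r$ independently of $r$. Thus \eqref{tail2} holds, and Theorem \ref{hyp} applies.

\section{The proof of Theorem \ref{sym}. Reduction to exponential weights}

Sufficiency is part of Theorem \ref{gen}. In higher rank \eqref{anc} fails, so necessity needs another argument. We first treat exponential weights and then reduce to them by averaging.

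Identify $X$ with the Iwasawa group $S=NA$, which carries a left invariant metric. Write $x=\sn\exp H$ with $\sn\in N$ and $H\in\mathfrak a$, and identify $\mathfrak a$ with its dual. Let $\rho$ be half the sum of the positive roots, counted with multiplicity. Then $\la\alpha,\rho\ra>0$ for each positive root $\alpha$. The right Haar measure is $dr=d\sn\,dH$, and the Riemannian measure is $dx=e^{-2\la\rho,H\ra}dr$. In a left invariant orthonormal frame $E_i$ adapted to $\mathfrak a$ and the root spaces,
\[
-\Delta=\sum_iE_i^2-2\partial_\rho .
\]
So the $\mathfrak a$-component of the diffusion generated by $-\Delta$ is $H_t=H+\sqrt2\,B_t-2t\rho$, where $B_t$ is a Brownian motion. In particular,
\begin{equation}\label{exp}
e^{-t\Delta}e^{\la\mu,H\ra}=e^{-t\zeta(\mu)}e^{\la\mu,H\ra},\qquad \zeta(\mu):=2\la\rho,\mu\ra-|\mu|^2 .
\end{equation}

For a left invariant unit vector field $E$ put $T_E:=E\,e^{-2\Delta}\Delta^{-1/2}$. It commutes with left translations, so $T_Ef(x)=\int f(xy)\tau_E(y)\,dy$. By \eqref{h4} and \eqref{exp}, the function $\tau_Ee^{\la\mu,H\ra}$ is integrable when $\zeta(\mu)>0$.

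\subsection{Exponential weights}

The group $S$ is solvable, hence amenable. We use the following consequence of theorems of Herz \cite{He} and Hulanicki \cite{Hu}. If $\tau\in L^1(dx)$ and $U$ is a unitary representation of $S$, then
\begin{equation}\label{herz}
\Big\|\int U(y)\tau(y)\,dy\Big\|\le\Big\|F\mapsto\int F(\cdot\,y)\tau(y)\,dy\Big\|_{L^p(dr)\to L^p(dr)} .
\end{equation}

\begin{lm}\label{char}
If all $T_E$ are bounded in $L^p(e^{-p\la\mu_1,H\ra}dr)$, then $\zeta(\mu_1)>0$.
\end{lm}

\begin{proof}
Unweighted $L^p$ corresponds to $\mu_0=2\rho/p$, and $\zeta(\mu_0)>0$. Suppose that $\zeta(\mu_1)\le0$. Let $\mu_*$ be the first zero of $\zeta$ on the segment from $\mu_0$ to $\mu_1$. By interpolation with change of measure \cite{SW}, the operators $T_E$ are bounded in $L^p(e^{-p\la\mu,H\ra}dr)$ uniformly along the segment. Conjugate by $e^{\la\mu,H\ra}$ and use \eqref{herz}. For every $U$ and $E$ we get
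\begin{equation}\label{rep}
\Big\|\int U(y)\tau_E(y)e^{\la\mu,H(y)\ra}dy\Big\|\le\Lambda,\qquad\mu\in[\mu_0,\mu_*).
\end{equation}

If $\mu_*\ne0$, take the trivial representation and $E=\mu_*/|\mu_*|$. By \eqref{exp}, the left side equals $|\la\mu,E\ra|\,e^{-2\zeta(\mu)}\zeta(\mu)^{-1/2}$. This is unbounded as $\mu\to\mu_*$, a contradiction.

Now let $\mu_*=0$. Take a simple root $\alpha$, and let $E$ be a unit vector in its root space. There is a homomorphism $\nu:N\to\mathbb R$ whose differential is $\la\cdot,E\ra$. To $f\in L^2(\mathbb R)$ associate
\[
F(\sn\exp H)=e^{i\nu(\sn)}f(\la\alpha,H\ra).
\]
Right translations of $F$ define the unitary representation
\[
U(\sn\exp H)f(s)=e^{ie^s\nu(\sn)}f(s+\la\alpha,H\ra).
\]
On functions $e^{i\nu(\sn)}\Phi(H)$ the field $E$ acts as multiplication by $ie^{\la\alpha,H\ra}$. The root vectors orthogonal to $E$ act as zero. Put $\xi_t=\la\alpha,H_t-H\ra$. By the Feynman--Kac formula, the operator in \eqref{rep} sends a bounded compactly supported $f$ to
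\begin{equation}\label{fk}
\frac{ie^s}{\sqrt\pi}\int_2^\infty\mathbb E\Big[e^{\la\mu,H_t-H\ra}\exp\Big(-\int_0^te^{2s+2\xi_u}du\Big)f(s+\xi_t)\Big]\frac{dt}{\sqrt{t-2}} .
\end{equation}
For $f\ge0$ the integrand is nonnegative. By Fatou's lemma, \eqref{fk} has $L^2$ norm at most $\Lambda\|f\|_2$ for $\mu=0$ as well.

Almost surely $\xi_t/t\to-\delta$, where $\delta=2\la\alpha,\rho\ra>0$. So there are $t_0\ge2$ and $C$ such that, with positive probability,
\[
\int_0^\infty e^{2\xi_u}du\le C\quad\text{and}\quad-2\delta t\le\xi_t\le-2\ \text{ for all }t\ge t_0 .
\]
Take $f(s)=|s|^{-1/2}\chi_{[-L,-1]}(s)$, so that $\|f\|_2=\sqrt{\log L}$. For $\mu=0$ and $0\le s\le1$, the modulus of \eqref{fk} is at least $c\int_{t_0}^{L/(2\delta)}dt/t$. This grows like $\log L$, again a contradiction.
\end{proof}

\subsection{Arbitrary weights}

Let $R$ be bounded in $L^p(w)$. Then $w\in\Al$. Bakry's inequality $|\nabla e^{-\Delta}u|\le Ce^{-\Delta}|\nabla u|$ (see \cite{Ba}) gives
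\[
|T_Ef|\le Ce^{-\Delta}|Re^{-\Delta}f| .
\]
By Lemma \ref{local}(ii), the operators $T_E$ are bounded in $L^p(W)$. Write $W\,dx=e^\phi dr$. The function $\phi$ is Lipschitz.

Fix a continuous compactly supported probability density on $N$. For an integer $j\ge1$, let $P_{j,t}$ be the distribution of $\sn\exp(H'-t\rho)$. Here $\sn$ has the fixed density, and $H'$ is independent of $\sn$ and uniform in the ball $|H'|\le\sqrt j$. Put
\[
m_j(z,t):=\int\phi(zx)\,dP_{j,t}(x).
\]
This is uniformly Lipschitz in $t$, and $|m_j(z,0)-\phi(z)|\le C\sqrt j$.

\begin{lm}\label{drift}
There is $j$ such that $m_j(z,j)\ge\phi(z)+(p+1)\log2$ for all $z\in S$.
\end{lm}

\begin{proof}
Otherwise, for every $j$ the inequality fails at some point $z_j$. Put
\[
P_j:=\frac1j\int_0^jP_{j,t}\,dt,\qquad\psi_j(y):=\int\big(\phi(z_jxy)-\phi(z_jx)\big)\,dP_j(x).
\]
The functions $\psi_j$ are uniformly Lipschitz and vanish at the identity. A subsequence converges locally uniformly to a function $\psi$.

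Each fixed right translation changes $P_j$ by $o(1)$ in total variation. For translations by $A$ this is clear. Translation by $\sn'\in N$ replaces $\sn$ with $\sn\,e^H\sn'e^{-H}$, where $H=H'-t\rho$. The factor $e^H\sn'e^{-H}$ tends to the identity as $j\to\infty$, uniformly for $t\ge j^{2/3}$. The remaining values of $t$ have mass $j^{-1/3}$.

For fixed $y'$ the function $x\mapsto\phi(xy')-\phi(x)$ is bounded. It follows that $\psi(yy')=\psi(y)+\psi(y')$. Since $N=[S,S]$, we have $\psi=-p\la\mu_1,H\ra$ for some $\mu_1\in\mathfrak a$. By the choice of $z_j$,
\[
\psi_j(\exp(-\rho))=\frac1j\int_0^1\big(m_j(z_j,j+t)-m_j(z_j,t)\big)dt\le\frac C{\sqrt j} .
\]
Therefore $\la\mu_1,\rho\ra\le0$, and so $\zeta(\mu_1)\le0$.

A left translation commutes with $T_E$ and multiplies $dr$ by a constant. So $T_E$ has the same norm in all the spaces $L^p(e^{\phi(z\,\cdot)-\phi(z)}dr)$. By \cite{SW} this bound persists under convex combinations of the exponents. By Fatou's lemma it persists under their locally uniform limits. Thus all $T_E$ are bounded in $L^p(e^\psi dr)$, which contradicts Lemma \ref{char}.
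\end{proof}

Fix this $j$, and let $P=P_{j,j}$. By Jensen's inequality,
\[
e^{\phi(z)}\le2^{-p-1}\int e^{\phi(zx)}dP(x).
\]
Let $f\ge0$ be bounded and compactly supported, and put $u=e^{-2\Delta}\Delta^{-1/2}f$. By \eqref{h3}, $u$ tends to zero at infinity. So $u_\eta=(u-\eta)_+$ has compact support for $\eta>0$. The right invariance of $dr$ gives
\[
\int u_\eta^pe^\phi dr\le\frac14\int u_\eta^pe^\phi dr+\frac14\iint|u(z)-u(zx)|^pe^{\phi(zx)}dr(z)\,dP(x).
\]
Estimate $|u(z)-u(zx)|$ by the integral of $|\nabla u|$ along $z\gamma$, where $\gamma$ is a geodesic from the identity to $x$. Since $P$ has compact support and $\phi$ is Lipschitz, the last term is at most $C\int|\nabla u|^pe^\phi dr$. Absorb the first term and let $\eta\to0$. We obtain
\[
\|u\|_{L^p(W)}\le C\|\nabla u\|_{L^p(W)}\le C\|f\|_{L^p(W)} .
\]
So $e^{-2\Delta}\Delta^{-1/2}$ is bounded in $L^p(W)$, and so is its square. By \eqref{h4}, the kernel $\int_4^\infty h_t\,dt$ of the square is at least $cg$. Hence $\bg$ is bounded in $\ell^p(w)$. Lemma \ref{local}(iii) and Theorem \ref{gen} give $w\in\cA$. Theorem \ref{sym} is proved.

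\section{Discussion}

The operator $R^*$ is bounded in $L^p(w)$ exactly when $R$ is bounded in $L^{p'}(\sigma)$. Condition (b) of Theorem \ref{gen} is unchanged when $(p,w)$ is replaced by $(p',\sigma)$. So on hyperbolic manifolds and on symmetric spaces, each of $R$ and $R^*$ is bounded in $L^p(w)$ as soon as the other is. On a general manifold with a spectral gap, identity \eqref{ident} uses both operators, and we have not determined when one of them is enough.

\end{document}
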